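\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{The Kitson--Power Conjecture Holds in $\ell_p^d$ for All $p\geq 18d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kitson and Power showed that, for $p\neq 2$, a graph is rigid in the $\ell_p$-plane if and only if it contains two edge-disjoint spanning trees. They conjectured that $d$ edge-disjoint spanning trees characterise rigidity in $\ell_p^d$. We will verify their conjecture in every dimension $d$ for all $p\geq 18d$. The main difficulty lies with integer exponents, for which the terms of the rigidity determinant may cancel. We control this cancellation by sending a vertex to infinity one coordinate at a time, and by proving a linear bound on the loss of degree in a quadratic form of rank four in generic shifted powers.
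\end{abstract}

\noindent{\small\textbf{MSC classification:} 52C25 (Primary); 05B35, 14N07 (Secondary)}

\section{Introduction}

We are interested in deciding, from its graph alone, whether a bar-joint framework is rigid when the lengths of its bars are measured in the $\ell_p$-norm on $\R^d$. Throughout, $1<p<\infty$ and $p\neq2$. A {\em realisation} of a simple graph $G=(V,E)$ is a map $x:V\to\R^d$, and we write $x_{u,k}$ for the $k$-th coordinate of $x(u)$. The {\em rigidity matrix} $R_p(G,x)$ is the matrix of the linear equations
\begin{equation}\label{eq:rig}
\sum_{k=1}^d \sgn(x_{u,k}-x_{w,k})\,|x_{u,k}-x_{w,k}|^{p-1}\,(y_{u,k}-y_{w,k})=0\qquad(uw\in E)
\end{equation}
in the unknown velocities $y:V\to\R^d$. The only continuous isometries of $\ell_p^d$ are translations. Accordingly, $G$ is {\em rigid} in $\ell_p^d$ if $R_p(G,x)$ has rank $d|V|-d$ for some $x$. It is {\em independent} if the rows of $R_p(G,x)$ are linearly independent for some $x$. When $p$ is even, the entries of $R_p(G,x)$ are polynomials, and `some $x$' can be replaced by `every generic $x$'.

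Applying the bound $d|V|-d$ to subgraphs shows that an independent graph is {\em $(d,d)$-sparse}, i.e.\ each non-empty $X\subseteq V$ induces at most $d|X|-d$ edges. By a theorem of Nash-Williams \cite{NW2}, these are the graphs whose edges can be partitioned into $d$ forests. Kitson and Power \cite{KP} proved that this condition is also sufficient when $d=2$. This is the $\ell_p$-analogue of the theorem of Pollaczek-Geiringer and Laman, and was extended to all non-Euclidean normed planes by Dewar \cite{D}. Kitson and Power conjectured that the same holds in every dimension, see \cite{DKN,ST}.

\begin{conjecture}\label{con:KP}
A graph is independent in $\ell_p^d$ if and only if it is $(d,d)$-sparse. In particular, it is rigid in $\ell_p^d$ if and only if it contains $d$ edge-disjoint spanning trees.
\end{conjecture}

Dewar, Kitson and Nixon \cite{DKN} verified the conjecture for complete graphs, for graphs with minimum degree at most $d+1$ and maximum degree at most $d+2$, and for triangulations of the projective plane when $d=3$. Sugiyama and Tanigawa \cite{ST} record it as open, and explain that for even $p$ it is a statement about the dimensions of secant varieties of coordinate projections of the $p$-Cayley--Menger variety. We will prove it for all graphs, provided that the exponent is at least a fixed multiple of the dimension.

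\begin{theorem}\label{thm:main}
Conjecture \ref{con:KP} holds for all $d\geq1$ and all real $p\geq 18d$.
\end{theorem}

Non-integer exponents are elementary and need no lower bound on $p$, as we will see in Section \ref{sec:rig}. The content of Theorem \ref{thm:main} lies in the integer exponents. We do not settle the conjecture for the integers $3\leq p<18d$.

We obtain the following sufficient conditions for local and global rigidity. Part (a) is best possible, since large $(2d-1)$-regular graphs have too few edges to be rigid.

\begin{corollary}\label{cor:conn}
{\rm(a)} If $p\geq18d$, then every $2d$-edge-connected graph is rigid in $\ell_p^d$.

{\rm(b)} If $p\geq 18(d+1)$ is even and $G$ is a $2$-connected graph with $d+1$ edge-disjoint spanning trees, then every generic realisation of $G$ in $\ell_p^d$ is determined up to isometry by its edge lengths.
\end{corollary}

Conjecture \ref{con:KP} would be immediate if the coefficients in (\ref{eq:rig}) were independent indeterminates, as in the generic frames of Whiteley \cite{Wunion}. We start with such indeterminates and substitute the true coefficients one vertex at a time. At most $2d-1$ edges change at each step, and the new vertex supplies $d$ new variables. We send these to infinity in turn, and show that each can be made to account for two edges. Moving a vertex to infinity along a coordinate axis is a familiar device from coning, see Whiteley \cite{Wcone} and Cruickshank, Jackson and Tanigawa \cite[Section 3.3]{CJT}. The only property of the rest of the framework that we use is its symmetry under permutations of the coordinates. We formalise this in Section \ref{sec:sys}, prove three lemmas in Section \ref{sec:lem}, and derive Theorem \ref{thm:main} in Section \ref{sec:rig}.

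\section{Symmetric systems}\label{sec:sys}

In this section we isolate the linear algebra involved in adding one vertex. All fields have characteristic zero, and $[d]=\{1,\dots,d\}$.

\subsection{A substitution theorem}

Let $K$ be a field and $I$ be a set of $r\geq1$ elements, which we call {\em rows}. Given an $r$-dimensional subspace $Y$ of $K^{I\times\{0,1,\dots,d\}}$, let $v_{u,k}\in Y^*$ be the coordinate functional $y\mapsto y_{u,k}$. Put
\[
P_Y=\det\Big(v_{u,0}+\sum_{k=1}^d\xi_{u,k}v_{u,k}\Big)_{u\in I},
\]
where the $\xi_{u,k}$ are indeterminates. This polynomial is defined up to a non-zero scalar. We call $Y$ a {\em system} if $P_Y\neq0$, and say that it is {\em pure} if $v_{u,0}=0$ for all $u$.

We refer to the elements of $[d]$ as {\em colours}. A {\em colouring} is a map $\chi:I\to\{0,\dots,d\}$, and the rows with $\chi(u)=0$ are {\em uncoloured}. A colouring is {\em good} if $(v_{u,\chi(u)})_{u\in I}$ is a basis of $Y^*$. Thus the monomials of $P_Y$ are the products $\prod_{\chi(u)\neq0}\xi_{u,\chi(u)}$ with $\chi$ good.

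Suppose that the symmetric group $S_d$ acts on $K$ by field automorphisms. For $\sigma\in S_d$ put $\sigma(0)=0$ and $(\sigma y)_{u,\sigma(k)}=\sigma(y_{u,k})$. The system $Y$ is {\em symmetric} if $\sigma Y=Y$ for all $\sigma$. In this case, permuting the colours preserves the linear independence of any family of the $v_{u,k}$, both on $Y$ and on each of its invariant subspaces. We extend the action by putting $\sigma(\xi_{u,k})=\xi_{u,\sigma(k)}$, and $\sigma(t)=t$ for one further indeterminate $t$.

Theorem \ref{thm:main} will follow from our next result, which is proved in Section \ref{sec:rig}. Note that $Y$ is allowed to depend on the $a_{u,k}$ in an arbitrary way.

\begin{theorem}\label{thm:sub}
Let $Y$ be a symmetric system over $K$ with $r$ rows and $d$ colours such that $\deg P_Y\leq2d-1$, and let $m>9(r-1)$ be an integer. Suppose that $a_{u,k}\in K$, for $u\in I$ and $k\in[d]$, are algebraically independent over $\Q$ and satisfy $\sigma(a_{u,k})=a_{u,\sigma(k)}$ for all $\sigma\in S_d$. Then the substitution $\xi_{u,k}=(t_k-a_{u,k})^m$ turns $P_Y$ into a non-zero element of $K[t_1,\dots,t_d]$.
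\end{theorem}

\subsection{Limits and levels}

Let $\mathcal O\subset K(t)$ be the ring of rational functions which are finite at $t=\infty$. The {\em limit} of a subspace of $K(t)^N$ is obtained by evaluating its intersection with $\mathcal O^N$ at $t=\infty$. The following lemma is a form of Murota's combinatorial relaxation \cite{M}; see also \cite{CGGR}. We include a proof since we need to keep track of the symmetry.

\begin{lemma}\label{lem:limit}
Let $Y$ be a symmetric system over $K(t)$. Then there are integers $\alpha_u$, $u\in I$, such that, after each coordinate $(u,k)$ has been multiplied by $t^{\alpha_u}$, the limit of $Y$ is a symmetric system over $K$ whose polynomial is the leading coefficient of $P_Y$ at $t=\infty$.
\end{lemma}
\begin{proof}
Write $Y$ as the column space of a matrix $B$ with $r$ columns and entries in $\mathcal O$, and compute $P_Y$ in this basis. Let $\bar B$ be the value of $B$ at $t=\infty$, and suppose that $P_Y$ vanishes at $t=\infty$. By Rado's theorem on independent transversals \cite{R}, there is an $S\subseteq I$ such that the submatrix of $\bar B$ indexed by $S\times\{0,\dots,d\}$ has rank $\rho<|S|$. After column operations over $K$, this submatrix has $r-\rho$ zero columns. Multiply the other $\rho$ columns of $B$ by $t^{-1}$, and the coordinates in $S\times\{0,\dots,d\}$ by $t$. The entries of $B$ stay in $\mathcal O$, and $P_Y$ is multiplied by $t^{|S|-\rho}$.

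Since $P_Y$ is non-zero and has coefficients in $\mathcal O$, this step can be repeated only finitely often. When it stops, the column space of $\bar B$ is the required limit. Both the rescaling of the coordinates and the passage to the limit commute with $S_d$.
\end{proof}

Now let $Y$ be a symmetric system over $K$ and $n=\deg P_Y$. Multiply all coordinates $(u,k)$ with $k\geq1$ by $t$ and apply Lemma \ref{lem:limit}. We obtain a symmetric system $Z$, which we call a {\em top system} of $Y$, such that $P_Z$ is the homogeneous part of $P_Y$ of degree $n$. We call $\alpha_u$ the {\em level} of $u$. We give the coordinate $(u,0)$ {\em weight} $\alpha_u$, and the coordinates $(u,k)$, $k\geq1$, weight $\alpha_u+1$. Since $Z$ is the limit of $Y$ when each coordinate is multiplied by $t$ to the power of its weight, we have
\[
Z=\bigoplus_i Z_i,
\]
where $Z_i$ is supported on the coordinates of weight $i$. Each $Z_i$ is invariant under $S_d$.

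A colouring $\chi$ is good for $Z$ if and only if, for every $i$, those $v_{u,\chi(u)}$ which have weight $i$ form a basis of $Z_i^*$. These functionals come from the uncoloured rows of level $i$ and the coloured rows of level $i-1$. This has two consequences.
\begin{itemize}
\item[(L1)] The number $n_i$ of coloured rows of level $i$ is the same in all good colourings of $Z$.
\item[(L2)] Let $\chi$ be good and $J\neq\emptyset$ be its set of coloured rows of level $i$. Then the maps $J\to[d]$ which can replace $\chi|_J$ to give another good colouring are the good colourings of a pure symmetric system on $J$.
\end{itemize}
Indeed, $\dim Z_i$ determines $n_i-n_{i-1}$, which gives (L1). For (L2), take the vectors of $Z_{i+1}$ killed by $v_{u,0}$ for all uncoloured $u$ of level $i+1$, and restrict them to $J\times\{0,\dots,d\}$. In particular, we may permute the colours in each level separately.

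\section{Three lemmas}\label{sec:lem}

The first two lemmas find a quadratic form of rank at most four in the span of the coefficients of $P_Z$. The third shows that such a form keeps most of its degree when we substitute shifted powers for its variables.

\subsection{An exchange lemma}

We will use a standard observation. Suppose that $X$ is a non-singular square matrix whose non-empty proper principal minors all vanish. Then the digraph of non-zero entries of $X$ is a single cycle through all the indices. To see this, note that a shortest cycle has no chords, so the principal minor on its vertex set is non-zero.

\begin{lemma}\label{lem:exchange}
Let $Y$ be a pure symmetric system with $d$ colours on a set $J$ of at most $2d-1$ rows.

{\rm(a)} If some good colouring repeats a colour, then some good colouring uses colour $1$ exactly twice.

{\rm(b)} If $|J|<d$, then some good colouring uses colour $1$ exactly once.
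\end{lemma}
\begin{proof}
The case $d=1$ is vacuous. Suppose $d=2$. Then (b) is trivial, and (a) can fail only if $|J|=3$ and the good colourings are the two constant ones. In this case the digraph of the matrix $X$ which expresses $(v_{u,2})_{u\in J}$ in the basis $(v_{u,1})_{u\in J}$ is a $3$-cycle. By symmetry $X^{-1}$ has the same digraph as $X$. This is impossible, since inversion reverses the cycle.

We may therefore assume $d\geq3$. Call $R\subseteq J$ a {\em support} if $R=\chi^{-1}(\{1,2\})$ for some good $\chi$. We work over $K(\xi)$ and put
\[
\mu_u=\xi_{u,1}v_{u,1}+\xi_{u,2}v_{u,2},\qquad \nu_u=\sum_{k\geq3}\xi_{u,k}v_{u,k}.
\]
Then $R$ is a support if and only if $\{\mu_u:u\in R\}\cup\{\nu_u:u\notin R\}$ is a basis.

Let $R\neq R'$ be {\em adjacent} supports, by which we mean that no third support lies between $R\cap R'$ and $R\cup R'$. Put $A=R\cap R'$ and $C=R'\setminus R$. Let $\Delta$ be the determinant of the basis corresponding to $R$, and $(y_w)_{w\in J}$ be its dual basis. For $\varphi:C\to\{1,2\}$, let $f_\varphi$ be the determinant of the functionals $\mu_u$ for $u\in A$, $v_{u,\varphi(u)}$ for $u\in C$, and $\nu_u$ for $u\notin R'$.

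\begin{claim}\label{clm:free}
There are a permutation $u\mapsto u^+$ of $R\triangle R'$, and an $h\in K(\xi)$ independent of $\varphi$, such that
\begin{equation}\label{eq:prod}
f_\varphi=h\prod_{u\in C}v_{u,\varphi(u)}(y_{u^+})\neq0\qquad\text{for all }\varphi .
\end{equation}
If $R\subset R'$, then $h=\pm\Delta$.
\end{claim}
\begin{proof}
For $u,w\in R\triangle R'$, put $X_{uw}=\mu_u(y_w)$ if $u\in C$, and $X_{uw}=\nu_u(y_w)$ otherwise. The principal minor of $X$ on a set $D$ is non-zero if and only if $R\triangle D$ is a support. Hence the non-zero entries of $X$ are the $X_{uu^+}$, for some cyclic permutation $u\mapsto u^+$.

Let $u\in C$. The vectors $y_w$ do not involve $\xi_{u,1}$ or $\xi_{u,2}$. They are also fixed by the transposition $\tau=(1\,2)$, so $v_{u,2}(y_w)=\tau(v_{u,1}(y_w))$. It follows that $v_{u,1}(y_w)$ and $v_{u,2}(y_w)$ are both non-zero when $w=u^+$, and both zero for all other $w\in R\triangle R'$. We obtain (\ref{eq:prod}) by computing $f_\varphi$ in the basis $(y_w)$.
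\end{proof}

We can now prove (b). It is clear if some good colouring repeats no colour. Otherwise a good colouring uses at most $d-2$ colours, so $R=\emptyset$ is a support. Let $R'$ be a minimal non-empty support, and apply Claim \ref{clm:free} to a map $\varphi$ which takes the value $1$ exactly once.

Suppose, for a contradiction, that (a) fails. Then no good colouring uses any colour exactly twice, and there is a support of size at least three. Since $3(d-1)>2d-1$, each good colouring has two colours which it uses at most once. Hence there is also a support of size at most two. Choose supports with $|R|\leq2$ and $|R'|\geq3$ so that $|R\triangle R'|$ is as small as possible. Then $R$ and $R'$ are adjacent, and $|C|\geq3-|A|$.

For $S\subseteq C$, write $f_S$ for $f_\varphi$ when $\varphi^{-1}(1)=S$. By the {\em $1$-degree} of a monomial we mean its total degree in the variables $\xi_{u,1}$. Our assumption gives:
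\begin{equation}\label{eq:no2}
f_S\text{ has no monomial of $1$-degree }2-|S|.
\end{equation}
This is false for $|S|=2$ if $A=\emptyset$. If $|A|=1$, choose distinct $u,u'\in C$. By (\ref{eq:no2}), $f_{\{u\}}$ and $f_{\{u'\}}$ have $1$-degree zero, while $f_{\{u,u'\}}$ has $1$-degree one. This contradicts the identity $f_{\{u\}}f_{\{u'\}}=f_\emptyset f_{\{u,u'\}}$ given by (\ref{eq:prod}).

Hence $A=R=\{b,c\}$, say. We regard $\Delta$, $f_\varphi$ and $N_{u,k}:=\Delta\, v_{u,k}(y_{u^+})$ as bilinear forms in $(\xi_{b,1},\xi_{b,2})$ and $(\xi_{c,1},\xi_{c,2})$. By our assumption and symmetry, the monomials of $\Delta$ are exactly $\xi_{b,1}\xi_{c,2}$ and $\xi_{b,2}\xi_{c,1}$. Also
\begin{equation}\label{eq:N}
\Delta^{|C|-1}f_\varphi=\pm\prod_{u\in C}N_{u,\varphi(u)}.
\end{equation}
Define the {\em spread} of a non-zero polynomial to be the difference between the largest and smallest $1$-degrees of its monomials. It is additive over products. The forms $N_{u,1}$ and $N_{u,2}$ have the same spread, because $\tau$ interchanges them up to a scalar. So all the $f_\varphi$ have the same spread. This cannot be two, by (\ref{eq:no2}) with $S=\emptyset$, and it cannot be one, by (\ref{eq:no2}) with $|S|=1$. Hence every $N_{u,k}$ has spread zero. If they all had $1$-degree one then, by (\ref{eq:N}), so would every $f_\varphi$, again contradicting (\ref{eq:no2}). Applying $\tau$ if necessary, we deduce that some $N_{u,k}$ is a non-zero multiple of $\xi_{b,1}\xi_{c,1}$.

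Put $v=v_{u,k}$, and let $U$ be the common kernel of the $\nu_w$ with $w\notin\{b,c,u^+\}$. Then $U$ is $3$-dimensional and $\tau$-invariant. By Cramer's rule, $N_{u,k}$ and $\Delta$ are proportional to the determinants of $(\mu_b,\mu_c,v)$ and $(\mu_b,\mu_c,\nu_{u^+})$ on $U$. Thus $v_{b,1},v_{c,1},v$ is a basis of $U^*$, and modulo $v$ we have $v_{b,2}=\beta v_{c,1}$ and $v_{c,2}=\gamma v_{b,1}$ with $\beta\gamma=0$. We may assume $\beta=0$. Since $\Delta$ involves $\xi_{b,2}$, the functional $v_{b,2}$ is a non-zero multiple of $v$ on $U$. So the span of $v_{b,1}$ and $v_{b,2}$ in $U^*$ contains $v_{c,2}$ but not $v_{c,1}$. This contradicts the $\tau$-invariance of $U$.
\end{proof}

\subsection{A low rank lemma}

Let $Z$ be a top system with $\deg P_Z=n$. The coefficient in $P_Z$ of a monomial of degree $n-2$ in the variables $\xi_{u,k}$, $k\geq2$, is a multilinear quadratic form in the variables $\xi_u:=\xi_{u,1}$. We denote the linear span of these forms by $\mathcal Q(Z)$.

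\begin{lemma}\label{lem:rank}
Let $Z$ be a top system of a symmetric system with $d$ colours, and suppose $1\leq n=\deg P_Z\leq2d-1$. Then at least one of the following holds.

{\rm(i)} $\mathcal Q(Z)$ contains a non-zero form of rank at most four.

{\rm(ii)} $n\leq d$, and some good colouring of $Z$ uses colour $1$ exactly once.
\end{lemma}
\begin{proof}
Suppose that (i) fails. We first examine an arbitrary good colouring $\chi$ which uses colour $1$ exactly twice, on rows of levels $i\leq j$. Call $u$ {\em fixed} if $\chi(u)\geq2$, and {\em free} otherwise. The coefficient of $\prod_{u\text{ fixed}}\xi_{u,\chi(u)}$ gives a non-zero form
\[
Q_\chi=\det(M+N)\in\mathcal Q(Z).
\]
Here row $u$ of $M$ is $v_{u,\chi(u)}$ if $u$ is fixed and $v_{u,0}$ if $u$ is free, while row $u$ of $N$ is zero if $u$ is fixed and $\xi_uv_{u,1}$ if $u$ is free.

If $\dim\ker M\geq2$ then, since $Q_\chi$ is a non-zero quadratic form, $\dim\ker M=2$ and $Q_\chi$ is proportional to the determinant of the map $\ker M\to\operatorname{coker}M$ induced by $N$. A $2\times2$ determinant of linear forms has rank at most four. So we have $\dim\ker M\leq1$.

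The matrix $M$ is block diagonal, with one block for each weight. It is obtained from the non-singular matrix of $\chi$ by replacing two functionals of weights $i+1,j+1$ by functionals of weights $i,j$. This creates a kernel of dimension at least two unless $j=i+1$. Hence
\begin{equation}\label{eq:adj}
j=i+1 .
\end{equation}
Moreover, $\ker M$ is spanned by a vector $z\in Z_{i+2}$, the block of weight $i+1$ is invertible, and the left kernel of $M$ is spanned by a vector $\lambda$ supported on the block of weight $i$. For each row $w$ in the block of weight $i+1$, let $y_w\in Z_{i+1}$ be the preimage under $M$ of the $w$-th unit vector. The vector $Nz$ is supported on the free rows of level $i+1$, so $\lambda Nz=0$. Expanding the Schur complement to second order now shows that $Q_\chi$ is a non-zero multiple of
\begin{equation}\label{eq:Q}
\widetilde Q_\chi=\sum_{u,w}\lambda_u\,v_{u,1}(y_w)\,v_{w,1}(z)\,\xi_u\xi_w ,
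\end{equation}
where $u$ and $w$ run over the free rows of levels $i$ and $i+1$, respectively.

Choose a level $L$ with $n_L$ as large as possible. Every other level has at most $d-1$ coloured rows. By (L2) and Lemma \ref{lem:exchange}(b), such a level can be recoloured so as to avoid colour $1$ and also, if it has a coloured row, so as to use colour $1$ exactly once. If a good colouring repeated a colour in level $L$, then Lemma \ref{lem:exchange}(a) would give a $\chi$ as above with $i=j=L$, contrary to (\ref{eq:adj}). Thus
\begin{equation}\label{eq:rainbow}
\text{no good colouring repeats a colour in level $L$.}
\end{equation}
If $n=n_L$, then (ii) follows. If $n_L=1$ and $n\geq3$, then we can use colour $1$ once in each of two non-consecutive levels and nowhere else, contrary to (\ref{eq:adj}). If $n_L=1$ and $n=2$, then $d\geq2$ and (ii) holds.

It remains to exclude the case $2\leq n_L<n$. Here we can choose $\chi$ as above with two rows $b,c$ of level $L$ such that $\chi(b)=2$ and $\chi(c)=1$. By (\ref{eq:adj}), the other row of colour $1$ has level $L\pm1$.

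\medskip\noindent{\bf\boldmath Case 1: $i=L$.}
Let $M'$ be obtained from $M$ by replacing $v_{b,2}$ with $v_{b,1}$. Only the block of weight $L+1$ changes. By (\ref{eq:rainbow}), the new block arises from the old one by interchanging colours $1$ and $2$, so it is invertible. Let $y'_w$ be the corresponding preimages. By (L1), each monomial of $\det(M'+N)$ would give a good colouring which repeats colour $1$ in level $L$. So this determinant is zero, and hence (\ref{eq:Q}) vanishes when each $y_w$ is replaced by $y'_w$. Since $M$ and $M'$ differ only in row $b$, we have $y_w-y'_w=\gamma_wy_b$ for some $\gamma_w\in K$. This gives
\[
\widetilde Q_\chi=\Big(\sum_u\lambda_uv_{u,1}(y_b)\xi_u\Big)\Big(\sum_w\gamma_wv_{w,1}(z)\xi_w\Big),
\]
which contradicts the failure of (i).

\medskip\noindent{\bf\boldmath Case 2: $i=L-1$.}
Let $\chi'$ be obtained from $\chi$ by interchanging the colours of $b$ and $c$. It is good by (L2) and (\ref{eq:rainbow}). Define $M'$ and $y'_w$ from $\chi'$ as before. The block of weight $L-1$ is unchanged, so we may use the same $\lambda$. Recolouring $c$ with colour $2$ in $\chi$ does not give a good colouring, so $v_{c,2}(z)=0$ and we may also use the same $z$.

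Let $W$ be the set of uncoloured rows of level $L$, and put $y_b=0$ and $y'_c=0$. For each $w\in W\cup\{b,c\}$, the vector $y_w-y'_w$ is killed by all the functionals in the weight $L$ block of $M$, except possibly $v_{c,0}$. Hence $y_w-y_w'=\gamma_wy_c$ for some $\gamma_w\in K$, and
\[
\widetilde Q_\chi-\widetilde Q_{\chi'}=\Big(\sum_u\lambda_uv_{u,1}(y_c)\xi_u\Big)\Big(\sum_{w\in W\cup\{b,c\}}\gamma_wv_{w,1}(z)\xi_w\Big).
\]
This form is non-zero, since $\xi_c$ occurs in $\widetilde Q_\chi$ but not in $\widetilde Q_{\chi'}$. We again contradict the failure of (i).
\end{proof}

\subsection{A lemma on shifted powers}

Let $a_1,\dots,a_r\in K$ be distinct, $m\geq r$, and $\ell_u=(t-a_u)^m$. For a polynomial $f$ in $\xi_1,\dots,\xi_r$ we write $f^*=f(\ell_1,\dots,\ell_r)\in K[t]$. The non-vanishing of the Vandermonde determinant gives
\begin{equation}\label{eq:vdm}
\deg h^*\geq m-r+1\qquad\text{for every non-zero linear form }h .
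\end{equation}
We need a similar bound for quadratic forms. An arbitrary multilinear quadratic form has $\binom r2$ coefficients, so a loss which is linear in $r$ requires a hypothesis on the rank.

\begin{lemma}\label{lem:mult}
Suppose that $a_1,\dots,a_r$ are algebraically independent over $\Q$ and $m>9(r-1)$. Then $\deg Q^*\geq2m-9(r-1)$ for every non-zero multilinear quadratic form $Q\in K[\xi_1,\dots,\xi_r]$ of rank at most four.
\end{lemma}

Wronskians are a standard tool for shifted powers, see for example \cite{KKPS}. We combine them with a degeneration in the style of the limit linear series of Eisenbud and Harris \cite{EH}.

We first fix some notation. The non-zero elements of a $\rho$-dimensional space $U$ of polynomials have exactly $\rho$ distinct degrees, and exactly $\rho$ distinct orders of vanishing at any point $\beta$. We denote the sums of these by $\deg U$ and $\ord_\beta U$. The Wronskian of $U$ has degree $\deg U-\binom\rho2$, and order $\ord_\beta U-\binom\rho2$ at $\beta$. We put $\Psi(U)=\rho m-\deg U$.

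For a non-zero polynomial $F$ whose coefficients are complex Puiseux series in $\varepsilon$, let $\ini F$ be the coefficient of the lowest power of $\varepsilon$ in $F$. For a space $U$ of such polynomials, the $\ini F$ with $0\neq F\in U$ are the non-zero elements of a complex space $\ini U$ of the same dimension. Comparing valuations of coefficients gives:
\begin{equation}\label{eq:roots}
\text{if }\deg\ini\big(F(\varepsilon t)\big)\geq \mu,\text{ then $t^\mu$ divides }\ini F .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
We prove a stronger statement by induction on $r$: if $H$ is a space of linear forms of dimension at most four which contains all the partial derivatives of $Q$, then
\begin{equation}\label{eq:ind}
\deg Q^*\geq2m-9(r-1)+\Psi(H^*).
\end{equation}
Here $H^*=\{h^*:h\in H\}$, and $0\leq\Psi(H^*)\leq4(r-1)$ by (\ref{eq:vdm}). There is no such $Q$ when $r=1$, so we may assume $r\geq2$.

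A counterexample is a solution to one of finitely many systems of polynomial equations and inequations over $\Q(a_1,\dots,a_r)$. By the Nullstellensatz, it suffices to exclude one for a single algebraically independent tuple in a single algebraically closed field. We take $K$ to be the field of complex Puiseux series, $a_1=\beta_1$, and $a_u=\varepsilon\beta_u$ for $u\geq2$, where $\beta_1,\dots,\beta_r\in\C$ are algebraically independent over $\Q$.

Write $Q=Q_1+\xi_1h$, where $Q_1$ and $h$ do not involve $\xi_1$. Let $H_1$ be obtained from $H$ by putting $\xi_1=0$, and let $\rho=\dim H_1\leq4$. Then $H_1$ contains $h$ and the partial derivatives of $Q_1$. For a form $f$ in $\xi_2,\dots,\xi_r$, let $f^\circ$ be the result of the substitution $\xi_u=(t-\beta_u)^m$. Since $\ell_u(\varepsilon t)=\varepsilon^m(t-\beta_u)^m$ for $u\geq2$, we have $\ini(f^*(\varepsilon t))=(\ini f)^\circ$ whenever the right hand side is non-zero.

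Put $U=\ini(H_1^*)$ and $\Psi_1=\Psi((\ini H_1)^\circ)$. By (\ref{eq:vdm}) and (\ref{eq:roots}), every element of $U$ is divisible by $t^{m-r+2}$. Applying (\ref{eq:roots}) to the Wronskian of $H_1^*$ gives
\begin{equation}\label{eq:ord0}
\ord_0U\geq\rho m-\Psi_1 .
\end{equation}
As $\ell_1(0)\neq0$, the space $S=U\oplus\C\ell_1$ has dimension $\rho+1$. It therefore equals $\ini(H_1^*+K\ell_1)$, and contains $\ini(H^*)$. Taking initial terms cannot increase the degree of a Wronskian, so
\begin{equation}\label{eq:psi}
\Psi(H^*)\leq\Psi(\ini(H^*))\leq\Psi(S).
\end{equation}

Scale $Q$ so that $Q_1^*$ and $h^*$ have finite values $F_1$ and $g$ at $\varepsilon=0$, not both zero. Then $g\in U$, and $Q^*$ takes the value $F=F_1+\ell_1g$ at $\varepsilon=0$. If $F_1=0$, then $\deg Q^*\geq\deg F\geq2m-r+2$, which implies (\ref{eq:ind}).

Suppose that $F_1\neq0$. By induction, applied to $\ini Q_1$ and $\ini H_1$, and by (\ref{eq:roots}), the polynomial $F_1$ is divisible by $t^\mu$, where
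\[
\mu=2m-9(r-2)+\Psi_1>m .
\]
Since $\deg F_1\leq2m$, it follows that $\ell_1$ does not divide $F_1$.

We next construct a differential operator which annihilates $\ell_1S$ and has coefficients of small degree. Let $\theta=t\,d/dt$, let $g_0,\dots,g_\rho$ be a basis of $\ell_1S$, and write
\[
\det\big(\theta^ig_0,\dots,\theta^ig_\rho,\theta^if\big)_{0\leq i\leq\rho+1}=\sum_{i=0}^{\rho+1}w_i(t)\,\theta^if .
\]
This vanishes for a polynomial $f$ if and only if $f\in\ell_1S$. A change of basis multiplies the minors $w_i$ by a constant, so at each point we may estimate them using a basis adapted to that point. The operator $\theta$ does not increase degrees, does not decrease orders at $0$, and decreases orders at $\beta_1$ by at most one. Also $\ord_{\beta_1}S\geq m+\binom\rho2$, because $\ell_1\in S$. Together with (\ref{eq:ord0}), this gives
\begin{align*}
\deg w_i&\leq2(\rho+1)m-\Psi(S),\\
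\ord_0w_i&\geq\rho m-\Psi_1,\\
\ord_{\beta_1}w_i&\geq(\rho+2)m+\tbinom\rho2-\tbinom{\rho+2}2=(\rho+2)m-2\rho-1 .
\end{align*}
Dividing by the common powers of $t$ and $t-\beta_1$, we obtain an operator $\mathcal L=\sum_i\tilde w_i\theta^i$ with the same kernel, whose coefficients are polynomials of degree at most
\[
D=\Psi_1-\Psi(S)+2\rho+1 .
\]
Now $\mathcal LF=\mathcal LF_1$ is non-zero and is divisible by $t^\mu$. Hence $\deg F+D\geq\mu$. Since $2\rho+1\leq9$, we obtain
\[
\deg Q^*\geq\deg F\geq\mu-D\geq 2m-9(r-1)+\Psi(S),
\]
and (\ref{eq:ind}) follows from (\ref{eq:psi}).
\end{proof}

\section{Rigidity in $\ell_p^d$}\label{sec:rig}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
We use induction on $d$, and may assume that $n=\deg P_Y\geq1$. Let $P'$ be obtained from $P_Y$ by substituting $\xi_{u,1}=(t-a_{u,1})^m$. Write $P'=\sum_\eta c_\eta(t)\,\eta$, where $\eta$ runs over the monomials in the $\xi_{u,k}$ with $k\geq2$. Then
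\begin{equation}\label{eq:c}
\deg c_\eta\leq m(n-\deg\eta).
\end{equation}
We claim that $P'\neq0$ and that, when $d\geq2$, its leading coefficient $P''$ with respect to $t$ has degree at most $2d-3$. To see this, apply Lemma \ref{lem:rank} to a top system of $Y$.

Suppose that (i) holds. Then some linear combination of the $c_\eta$ equals $(Q+q)^*$, where $Q$ is a non-zero multilinear quadratic form of rank at most four and $\deg q\leq1$. By Lemma \ref{lem:mult}, $\deg Q^*>m\geq\deg q^*$. Hence $P'$ has degree greater than $m$ in $t$, and (\ref{eq:c}) gives $\deg P''\leq n-2\leq2d-3$.

Suppose that (ii) holds. Then some $c_\eta$ differs by a constant from $h^*$, for a non-zero linear form $h$. Since $m\geq r$, (\ref{eq:vdm}) shows that $P'$ has positive degree in $t$. Now (\ref{eq:c}) gives $\deg P''\leq n-1\leq d-1$, which is at most $2d-3$ when $d\geq2$.

This proves the claim, and hence the theorem when $d=1$. When $d\geq2$, $P'$ is the polynomial of a system over $K(t)$ with colours $2,\dots,d$, in which $v_{u,0}$ is replaced by $v_{u,0}+(t-a_{u,1})^mv_{u,1}$. This system is symmetric under the permutations which fix colour $1$. By Lemma \ref{lem:limit}, $P''$ is the polynomial of a symmetric system over $K$ with $r$ rows and $d-1$ colours. By induction, $P''$ remains non-zero after the substitutions for the colours $2,\dots,d$. Hence so does $P'$.
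\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that every $(d,d)$-sparse graph $G=(V,E)$ is independent. Every subgraph of $G$ has a vertex of degree at most $2d-1$, so we can label the vertices $1,\dots,s$ in such a way that each has at most $2d-1$ earlier neighbours. Partition $E$ into $d$ forests, and extend each to a spanning tree by adding {\em auxiliary} edges, which may be parallel to other edges.

For each edge $e=wu$ with $w>u$, auxiliary or not, form the linear equation
\[
\sum_{k=1}^d\xi_{e,k}\,(y_{w,k}-y_{u,k})=0
\]
with indeterminate coefficients, and put $y_{1,k}=0$ for all $k$. The resulting square matrix $B$ is non-singular. Indeed, if we put $\xi_{e,k}=1$ when $e$ lies in the $k$-th tree and $\xi_{e,k}=0$ otherwise, then it becomes a direct sum of reduced incidence matrices of trees.

Let $m=p-1$, and let $\Omega$ be the open set of realisations with $x_{1,k}<\dots<x_{s,k}$ for all $k$. It will suffice to show that $\det B$ does not vanish identically on $\Omega$ after the substitution
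\begin{equation}\label{eq:subst}
\xi_{wu,k}=(x_{w,k}-x_{u,k})^m\qquad(wu\in E,\ w>u,\ k\in[d]).
\end{equation}

Suppose first that $m$ is not an integer. The functions in (\ref{eq:subst}) branch along distinct complex hyperplanes. Analytic continuation around one of these hyperplanes multiplies the corresponding function by $e^{2\pi im}\neq1$ and fixes the others. Products of distinct subsets of these functions therefore have distinct monodromy characters, and are linearly independent. Since $\det B$ is multilinear, it remains non-zero.

Now suppose that $m$ is an integer, and regard the $x_{u,k}$ as indeterminates. Let $B_w$ be obtained from $B$ by making the substitution (\ref{eq:subst}) for the edges of $G$ within $\{1,\dots,w\}$. Then $B_1=B$. We assume that $B_{w-1}$ is non-singular and show that $B_w$ is too.

Let $I$ be the set of earlier neighbours of $w$ in $G$ and put $r=|I|$. We may assume $1\leq r\leq2d-1$. Let $K$ be generated over $\Q$ by the $x_{u,k}$ with $u<w$, together with all the indeterminates $\xi_{e,k}$ in $B_{w-1}$ except those of the edges $wu\in E$ with $u\in I$. The group $S_d$ acts on $K$ by permuting the index $k$. Delete these $r$ edges from $B_{w-1}$. The remaining equations are defined over $K$, and have an $r$-dimensional solution space which is invariant under $S_d$. On this space put
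\[
v_{u,0}=0,\qquad v_{u,k}(y)=y_{w,k}-y_{u,k}\qquad(u\in I,\ k\in[d]).
\]
Up to a non-zero factor in $K$, we have $\det B_{w-1}=\det(\sum_k\xi_{wu,k}v_{u,k})_{u\in I}$. Hence these functionals embed the solution space as a symmetric system $Y$ with $P_Y=\det B_{w-1}$, and $P_Y$ has degree $r$. Since $m\geq18d-1>9(r-1)$, we may apply Theorem \ref{thm:sub} with $a_{u,k}=x_{u,k}$ and $t_k=x_{w,k}$. This gives $\det B_w\neq0$.

Thus $\det B_s$ is a non-zero polynomial, and does not vanish identically on $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conn}]
Every $2d$-edge-connected graph has $d$ edge-disjoint spanning trees by the theorem of Tutte \cite{T} and Nash-Williams \cite{NW1}, so (a) follows from Theorem \ref{thm:main}. Sugiyama and Tanigawa \cite{ST} proved that, for even $p\geq4$, every generic realisation in $\ell_p^d$ of a $2$-connected graph which is rigid in $\ell_p^{d+1}$ is globally rigid. Part (b) follows from this and Theorem \ref{thm:main} in dimension $d+1$.
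\end{proof}

\section{Closing remarks and open problems}

\subsection{The order of the bound in Theorem \ref{thm:sub}}

We have not tried to optimise our constants, but a lower bound on $m$ which is linear in $r$ is necessary in Theorem \ref{thm:sub}. Suppose that $r=m+2\leq d$. Let $g_1,\dots,g_d$ be linear forms on $K^r$ whose coefficients are new indeterminates, with $\sigma(g_k)=g_{\sigma(k)}$, and put
\[
v_{u,0}=0,\qquad v_{u,k}=\prod_{w\neq u}(a_{u,k}-a_{w,k})^{-1}\,g_k .
\]
This defines a symmetric system, since every colouring of the rows with distinct colours is good. On the other hand, $\sum_u(t_k-a_{u,k})^mv_{u,k}=0$ for each $k$, because a divided difference of order $m+1$ annihilates polynomials of degree $m$. So $P_Y$ vanishes after the substitution.

\subsection{Small exponents}

The above example is an abstract system and does not contradict Conjecture \ref{con:KP}. It does show that an extension of our argument to $p<d$ must use more about the motions of the rest of the framework than their symmetry. A natural next step is the following.

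\begin{problem}
Is there a constant $p_0$ such that Conjecture \ref{con:KP} holds for all $d$ and all even $p\geq p_0$?
\end{problem}

\end{document}
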